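\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PV}{\mathrm{PV}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\UIND}{\mathrm{UIND}}
\newcommand{\LIND}{\mathrm{LIND}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Ppoly}{\mathrm{P/poly}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\VTC}{\mathrm{VTC}^0}
\newcommand{\APC}{\mathrm{APC}_2}
\newcommand{\DCR}{\Delta^b_1\text{-}\mathrm{CR}}
\newcommand{\Sb}{\Sigma^b}
\newcommand{\Db}{\Delta^b}
\newcommand{\bi}{\{0,1\}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Proof}{\noindent{\bf Proof}\quad}
\newcommand{\QED}{\nolinebreak\hspace*{\fill}\ensuremath{\square}\par\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{Replacement and the collapse of bounded arithmetic}
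\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em replacement} scheme $\BB(\Gamma)$ collects witnesses to a sharply
bounded number of instances of a formula in $\Gamma$ into one sequence.
Cook and Thapen showed that $\PV$ does not prove $\BB(\Sb_0)$ if factoring
is hard, and Je\v{z}il and Tsintsilidas showed the same if
$\NP\not\subseteq\Ppoly$. We show that it is enough to assume that bounded
arithmetic does not {\em prove} $\NP\subseteq\Ppoly$. Under this assumption
$\PV$ does not even prove unique replacement or $\Db_1$ length induction.
The argument works at every level, and shows that
$T^i_2\nvdash\BB(\Sb_{i+1})$ holds for all $i$ if and only if $S_2$ is not
finitely axiomatizable. For $\VTC$ it is enough that uniform $\TC$ differs
from $\PP$, and similarly for other small classes.

The weakest assumption one could hope to use for $\PV$ is $\PV\neq S^1_2$.
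We show that relative to an oracle this is not sufficient, and neither is
$\PP\neq\NP$: the true universal theory of polynomial time can prove
replacement without proving $\Sb_1$ length induction.
\end{abstract}

\section{Introduction}

The subject of this paper is the replacement scheme
\[
\forall i<|a|\,\exists x<a\,\phi(i,x)\;\rightarrow\;
\exists w\,\forall i<|a|\,\phi(i,[w]_i),
\]
written $\BB(\Gamma)$ when $\phi$ ranges over a class $\Gamma$. Here $|a|$
is the binary length of $a$ and $[w]_i$ is entry $i$ of the sequence $w$.
We ask how little needs to be assumed in order to show that a weak theory
does not prove it. First we recall the theories involved.

Buss's theory $S_2$ \cite{buss} has induction for all bounded formulas. It
is the union of the hierarchy
$S^1_2\subseteq T^1_2\subseteq S^2_2\subseteq\cdots$, where $T^i_2$ has
induction for $\Sb_i$ formulas and $S^i_2$ has length induction ($\LIND$)
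for them. The hierarchy collapses exactly when $S_2$ is finitely
axiomatizable. Below $S^1_2$ lies the universal theory $\PV$, which has a
symbol for each polynomial time algorithm; we also call it $\PV_1$ or
$T^0_2$. In the same way $T^i_2$ has a universal conservative extension
$\PV_{i+1}$, with symbols for polynomial time algorithms using a
$\Sigma^p_i$ oracle \cite{KPT}. Below $\PV$ are two-sorted theories such as
$V^0$, $V^0(m)$, $\VTC$, $\mathrm{VNC}^1$, $\mathrm{VL}$ and $\mathrm{VNL}$,
which correspond to uniform subclasses of $\PP$ \cite{CN}.

The theory $S^{i+1}_2$ proves $\BB(\Sb_{i+1})$, and Buss and Ressayre asked
whether $S^i_2$ does \cite{open}. Cook and Thapen \cite{CT} showed that $V^0$
does not prove replacement, and that $\PV$ does not prove $\BB(\Sb_0)$ unless
integers can be factored in probabilistic polynomial time. Assuming that RSA
is secure, they also showed that $\PV$ proves neither unique replacement (in
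which each $i$ has exactly one witness) nor the $\Db_1$ comprehension scheme.
Recently Je\v{z}il and Tsintsilidas \cite{JT} showed that
$T^i_2\nvdash\BB(\Sb_{i+1})$ unless
$\Sigma^p_{i+1}\subseteq\Delta^p_{i+1}/\mathrm{poly}$. For $\PV$ their
assumption is $\NP\not\subseteq\Ppoly$.

We work with a scheme that follows from each of these, which we call
{\em unique induction}, or $\UIND$. Let $\theta$ and $\psi$ be open formulas
in the language of the universal theory at hand, possibly with parameters,
and let $m$ and $n$ be lengths. Write $R(j)$ for
$\exists z\in\bi^n\,(\theta(j,z)\wedge\psi(j,z))$. The axiom is
\begin{multline*}
\forall j\le m\;\exists!\,z\in\bi^n\;\theta(j,z)\\
\rightarrow\;
\bigl[R(0)\wedge\forall j<m\,(R(j)\rightarrow R(j+1))\rightarrow R(m)\bigr].
\end{multline*}
Unique replacement implies it, since once the witnesses are collected in a
sequence, $R$ is equivalent to an open formula. The $\Db_1$ comprehension and
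$\Db_1$-$\LIND$ schemes also imply it, since the hypothesis makes both $R$ and
$\neg R$ existential on $[0,m]$.

Our main result is that if $\PV$ proves $\UIND$, then $T^4_2$ proves
$\NP\subseteq\Ppoly$ and $S_2$ collapses to $T^4_2$. As in \cite{CK}, the
formal statement $\NP\subseteq\Ppoly$ says that polynomial size circuits find
satisfying assignments to all satisfiable formulas. The picture is now as
follows.
\[
\begin{array}{ccccc}
\PV\vdash\NP\subseteq\Ppoly & \Longleftrightarrow & \PV\vdash S^1_2 & &\\[2pt]
 & & \phantom{(1)}\ \Downarrow\ (1) & &\\[2pt]
 & & \PV\vdash\BB(\Sb_0) & &\\[2pt]
 & & \Downarrow & &\\[2pt]
 & & \PV\vdash\UIND & &\\[2pt]
 & & \phantom{(2)}\ \Downarrow\ (2) & &\\[2pt]
\NP\subseteq\Ppoly & \Longleftarrow & T^4_2\vdash\NP\subseteq\Ppoly
 & \Longrightarrow & T^4_2=S_2
\end{array}
\]
The equivalence at the top comes from the work of Kraj\'{\i}\v{c}ek, Pudl\'ak
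and Takeuti \cite{KPT}, Buss \cite{buss95}, Zambella \cite{zambella} and
Je\v{r}\'abek \cite{jerabek}. The theorem of \cite{JT} leads from the second
line to the bottom left. Our arrow (2) starts from a weaker scheme and ends
with a stronger conclusion. It holds at every level of the hierarchy, so the
separation asked for by Buss and Ressayre holds at all levels if and only if
the hierarchy does not collapse.

We do not obtain an unconditional result for $\PV$; by arrow (1), that would
separate $\PV$ from $S^1_2$. The best possible conditional result would be the
converse of (1). Our second result is that this converse is false for the true
universal theory of polynomial time relative to a suitable oracle. The same
oracle rules out a relativizing proof from $\PP\neq\NP$.

In section 2 we use KPT witnessing to turn a proof of $\UIND$ into an algorithm
that predicts a long sequence of bits with boundedly many mistakes.

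In section 3 we diagonalize against this algorithm. We show that if one of the
two-sorted theories above proves $\UIND$, then it proves that all circuits can
be evaluated. In particular the theory $\DCR$ of Johannsen and Pollett
\cite{JP} is weaker than their $C^0_2$ unless uniform $\TC$ equals $\PP$. In
\cite{CT} this separation needed a cryptographic assumption.

In section 4 we prove (2), and in section 5 we construct the oracle.

\section{Witnessing with few mistakes}

We treat first order and two-sorted theories together, and speak of
{\em strings} and {\em small numbers}. In a first order theory these are
numbers in binary and lengths, respectively.

Call a theory {\em admissible} if it is universal, contains the universal
conservative extension $V^0(\mathrm{FAC}^0)$ of $V^0$, and has a term provably
equal to the string $\{i<m:\psi(i)\}$ for each formula $\psi$ of its language
in which all quantifiers are bounded and range over small numbers. Such
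formulas are then equivalent to open ones, and the terms are closed under
definition by cases and under search over a small range. The theories
$\PV_{i+1}$ are admissible. So are the universal conservative extensions of the
two-sorted theories listed above \cite[Chapter IX]{CN}.

In these examples an open formula is provably equivalent to a bounded
existential formula of the original language (a $\Sb_{i+1}$ formula, in the
case of $T^i_2$). So replacement in the original language gives replacement for
open formulas, and hence $\UIND$. The same goes for the $\Delta$ comprehension
and induction schemes, and over $\PV$ for unique replacement
\cite[section 5]{CT}.

We use the witnessing theorem in the following form. The variables may be
tuples.

\begin{theo}[\cite{KPT}]\label{KPT}
Let $T$ be admissible, let $\sigma$ be open, and suppose that
$T\vdash\forall p\,\exists v\,\forall z\,\sigma(p,v,z)$. Then for some $k\in\N$
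and terms $f_1,\ldots,f_k$,
\[
T\vdash\bigvee_{l=1}^k\sigma\bigl(p,f_l(p,z^1,\ldots,z^{l-1}),z^l\bigr).
\]
\end{theo}

Let $\phi(x,y)$ be an open formula and let $\beta(x,y)$ be a term with values
in $\bi$. A {\em solution} to $x$ is a string $y\in\bi^n$ with $\phi(x,y)$. We
suppress $n$ and any other parameters.

From a proof of replacement, Cook and Thapen extract an algorithm that solves
many instances after being told the solutions to $k$ instances of its own
choice. We need to control the order in which solutions are revealed. We do
this by making the algorithm search for the number whose binary digits are the
values of $\beta$.

\begin{lemma}\label{predict}
Let $T$ be admissible and prove $\UIND$. For any $\phi$ and $\beta$ there is
$k\ge1$ such that for every $r\ge 1$ there are $\bi$-valued terms
$g_1,\ldots,g_r$ for which $T$ proves the following. If $y_i$ is the unique
solution to $x_i$ for $i=1,\ldots,r$, then
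\[
g_i(x_1,\ldots,x_r,y_1,\ldots,y_{i-1})=\beta(x_i,y_i)
\]
for all but at most $k$ values of $i$.
\end{lemma}

\Proof
We define a single instance of $\UIND$, having $r$ and the sequence
$x_1,\ldots,x_r$ among its parameters. Its witnesses are strings
$z=z_1\ldots z_r$ made of $r$ blocks of $n$ bits.

For $j\ge2^r$, let $\theta(j,z)$ say that $z$ is all zeros, and let $\psi(j,z)$
be false. For $j<2^r$, let $j_1\ldots j_r$ be the binary digits of $j$, most
significant first. Let $d$ be the least $i$ with $\beta(x_i,z_i)\neq j_i$, or
$r$ if there is none. Let $\theta(j,z)$ say that $z_i$ is a solution to $x_i$
for $i\le d$ and is all zeros for $i>d$. Let $\psi(j,z)$ say that
$j_d\le\beta(x_d,z_d)$.

Let $E(j,u,v)$ say that one of the following holds:
\begin{itemize}
\item $u$ and $v$ are distinct witnesses for $j$;
\item $j=0$, and $u$ is a witness for $j$ with $\neg\psi(j,u)$;
\item $j=m$, and $u$ is a witness for $j$ with $\psi(j,u)$;
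\item $u$ and $v$ are witnesses for $j$ and $j+1$, with $\psi(j,u)$ and
$\neg\psi(j+1,v)$.
\end{itemize}
By $\UIND$, the theory $T$ proves
\[
\exists j,u,v\;\forall z\;
\bigl(j\le m\wedge(\neg\theta(j,z)\vee E(j,u,v))\bigr).
\]
Theorem \ref{KPT} gives a number $k$, which does not depend on $r$, and terms
$J_1,\ldots,J_k$ for $j$. The term $J_l$ takes as arguments the parameters and
$z^1,\ldots,z^{l-1}$.

Now fix standard numbers $r$ and $m\ge2^r$, and work in a model of $T$ in which
each $y_i$ is the unique solution to $x_i$. Let $b_i=\beta(x_i,y_i)$ and let $b$
be the number with digits $b_1\ldots b_r$. Each $j$ has exactly one witness
$z(j)$. For $j<2^r$ this is $y_1\ldots y_d$ followed by zeros, where $d$ is the
first position at which $j$ and $b$ differ, or $r$ if $j=b$. Moreover
$\psi(j,z(j))$ holds exactly when $j\le b$. So $E(j,u,v)$ implies $j=b$. Evaluate
$J_1,\ldots,J_k$ in turn, putting $z^l=z(J_l)$. Every $\theta(J_l,z^l)$ is true,
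so some $J_l$ must equal $b$.

The term $g_i$ computes $b_1,\ldots,b_{i-1}$ from its arguments. Say that $j$ is
{\em excluded at $i$} if $j\ge 2^r$ or the first $i-1$ digits of $j$ are not
$b_1\ldots b_{i-1}$. For such $j$, the witness $z(j)$ can be computed from the
arguments of $g_i$. So $g_i$ can evaluate $J_1,J_2,\ldots$ until it reaches the
first $J_l$ that is not excluded at $i$. It outputs digit $i$ of this $J_l$. (On
arguments for which there is no such $l$, it outputs $0$. This does not happen
here, since $b$ is never excluded.)

If $g_i$ is wrong, then the $J_l$ it used is excluded at every $i'>i$. Thus
different mistakes use different values of $l$, and there are at most $k$ of
them.
\QED

The last step is the usual passage from counterexample queries to a mistake
bound in learning theory \cite{littlestone}. Observe that all we needed of $m$
was that it exceed a standard number. So the results of the next two sections
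remain true if $m$ is restricted to the values of $||a||$, or of any other
unbounded term.

\section{Replacement below PV and circuit evaluation}

Fix a model $M$, and $\phi$ and $\beta$ with parameters from $M$. In this section
terms may also contain parameters from $M$. We say that a $\bi$-valued term
$g(\bar c,x)$ can be {\em refuted} if there are terms $X(\bar c)$ and $Y(\bar c)$
such that, for all $\bar c$ in $M$, the string $Y(\bar c)$ is a solution to
$X(\bar c)$ and
\[
g(\bar c,X(\bar c))\neq\beta(X(\bar c),Y(\bar c)).
\]

\begin{lemma}\label{diag}
Let $T$ be admissible and prove $\UIND$, and let $M\models T$. If every $x$ has
at most one solution in $M$, then some term cannot be refuted.
\end{lemma}

\Proof
Suppose that every term can be refuted. Take $k$ from lemma \ref{predict}, and
let $r=k+1$. By induction on $i\le r$ we find terms $X_1,Y_1,\ldots,X_i,Y_i$ in
the variables $x_{i+1},\ldots,x_r$ such that, for all values of these variables
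and all $l\le i$, the string $Y_l$ is a solution to $X_l$ and
\[
g_l(X_1,\ldots,X_i,x_{i+1},\ldots,x_r,Y_1,\ldots,Y_{l-1})\neq\beta(X_l,Y_l).
\]
For $i=0$ there is nothing to do. Given the terms for $i$, consider
\[
g_{i+1}(X_1,\ldots,X_i,x_{i+1},\ldots,x_r,Y_1,\ldots,Y_i)
\]
as a term $g(\bar c,x)$, where $x$ is $x_{i+1}$ and $\bar c$ is
$x_{i+2},\ldots,x_r$. Let $X_{i+1}$ and $Y_{i+1}$ refute it, and substitute
$X_{i+1}$ for $x_{i+1}$ in the earlier terms. The earlier conditions are
preserved, since they held for every value of $x_{i+1}$.

At $i=r$ we have $r$ instances with unique solutions on which all $k+1$
predictions are wrong. This contradicts lemma \ref{predict}.
\QED

By a circuit we mean here a sequence of gates $0,\ldots,n-1$, each of which is a
constant or a connective applied to earlier gates. A string $y\in\bi^n$ is
{\em correct at} gate $x$ if $y_x$ is the value that this gate computes from the
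earlier bits of $y$. A {\em computation} is a string that is correct at every
gate.

\begin{theo}\label{cvp}
If an admissible theory proves $\UIND$, then it proves that every circuit has a
computation.
\end{theo}

\Proof
Suppose that a model $M$ of the theory contains a circuit with $n$ gates and no
computation. Let $\phi(x,y)$ say that $x<n$, that $y$ is correct at gates
$0,\ldots,x$, and that all later bits of $y$ are zero. Let $\beta(x,y)=y_x$. Each
$x$ has at most one solution, since there can be no first position at which two
solutions differ.

Given any term $g(\bar c,x)$, form the string
$g(\bar c,0)\ldots g(\bar c,n-1)$. It is not a computation, so there is a first
gate $X(\bar c)$ at which it is incorrect. Obtain $Y(\bar c)$ by flipping that bit
and setting all later bits to zero. By admissibility $X$ and $Y$ are given by
terms, and they refute $g$. This contradicts lemma \ref{diag}.
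\QED

\begin{cor}\label{small}
Let $T$ be one of $V^0$, $V^0(m)$, $\VTC$, $\mathrm{VNC}^1$, $\mathrm{VL}$ and
$\mathrm{VNL}$. If $T$ proves $\BB(\Sigma^B_0)$, or even the $\Delta^B_1$ induction
scheme, then $T$ equals the theory $\mathrm{VP}$ for polynomial time, and the
uniform complexity class corresponding to $T$ equals $\PP$.
\end{cor}

\Proof
The theory $\mathrm{VP}$ contains $T$, and is axiomatized over $V^0$ by the
existence of computations of monotone circuits \cite{CN}. So $T=\mathrm{VP}$ by
theorem \ref{cvp}. By Herbrand's theorem a term of the universal extension of $T$
evaluates circuits, and circuit evaluation is complete for $\PP$ under
$\mathrm{AC}^0$ reductions.
\QED

For $V^0$, and for $V^0(p)$ with $p$ prime, the conclusion is false
\cite{smolensky}. So these theories do not prove $\Delta^B_1$ induction. Also
$\VTC$ is RSUV isomorphic to $\DCR$ \cite{NC}. Hence, unless uniform $\TC$ equals
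$\PP$, the theory $\DCR$ does not prove the $\Db_1$ comprehension scheme and is
strictly weaker than $C^0_2$, which includes $\BB(\Sb_0)$.

Lemma \ref{diag} also has a uniform consequence for $\PV$. Suppose we are given,
by circuits, a set of {\em vertices} in $\bi^n$, a successor function $S$ and a
potential $\pi:\bi^n\rightarrow[0,b)$, together with one vertex $v_0$. The
{\em unique line problem} is to find either
\begin{itemize}
\item a vertex $v$ such that $S(v)$ is not a vertex or $\pi(S(v))\le\pi(v)$, or
\item distinct vertices $u,v$ with $\pi(v)\le\pi(u)<\pi(S(v))$.
\end{itemize}
The problem UniqueEOPL of \cite{FGMS} reduces to this by ignoring its predecessor
function. By \cite{FGMS}, so do parity games and simple stochastic games.

\begin{theo}
If $\PV$ proves $\UIND$, then the unique line problem can be solved in
deterministic polynomial time.
\end{theo}

\Proof
By Herbrand's theorem it is enough to show that no model of $\PV$ contains an
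instance of the problem with no answer. Suppose one does. Say that a vertex $y$
{\em covers} a number $p$ if $\pi(y)\le p<\pi(S(y))$. At most one vertex covers
each $p$. Let the solutions to a pair $(p,l)$ be the vertices covering $p$, and let
$\beta((p,l),y)$ be bit $l$ of $y$.

Given a term $g$, let $G(p)$ be the string whose bit $l$ is $g(\bar c,(p,l))$. To
refute $g$ it is enough to compute some $p$ together with a vertex $y\neq G(p)$
covering it, since we can then choose a bit $l$ at which they differ. If
$G(\pi(v_0))\neq v_0$, take $\pi(v_0)$ and $v_0$. Otherwise, since nothing covers
$b$, binary search finds $p$ such that $G(p)$ covers $p$ and $G(p+1)$ does not cover
$p+1$. Then one of $G(p)$ and $S(G(p))$ covers $p+1$. So every term can be refuted,
contradicting lemma \ref{diag}.
\QED

\section{Replacement in PV and finite axiomatizability}

We now turn the predictions of lemma \ref{predict} into a small circuit that solves
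every solvable instance. The argument has to be carried out in bounded arithmetic,
where we cannot count the instances exactly. In place of counting we use two
principles.

The first is the surjective weak pigeonhole principle: for $a>0$, no function maps
$[0,a)$ onto $[0,2a)$. The second is Je\v{r}\'abek's generalized tournament
principle, which he used to show that $\PV\vdash S^1_2$ implies
$\PV\vdash\NP\subseteq\Ppoly$. Recall that $\APC$ is $T^1_2$ together with the
surjective weak pigeonhole principle for $\PV_2$ functions.

\begin{theo}[{\cite[section 4]{jerabek}}]\label{tournament}
For each $r\ge2$ there is $c\in\N$ such that $\APC$, relativized to predicates
$P_1,\ldots,P_r$, proves the following. If $a\ge2$ and
$[0,a)^r=P_1\cup\cdots\cup P_r$, then there is a list $D$ of at most $c|a|$ tuples
from $[0,a)^{r-1}$ such that every $X<a$ can be inserted into some tuple from $D$,
at some position $j$, to give a member of $P_j$.
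\end{theo}

Relativized $\APC$ is contained in relativized $T^3_2$ \cite{MPW,jerabek}. So
$T^{i+4}_2$ proves both principles for functions and predicates of $\PV_{i+2}$, that
is, for polynomial time with a $\Sigma^p_{i+1}$ oracle. We regard the symbols of
$\PV_{i+1}$ and $\PV_{i+2}$ as defined symbols of $T^{i+4}_2$.

\begin{theo}\label{main}
Let $i\ge0$ and suppose that $\PV_{i+1}$ proves $\UIND$. Then for every open
$\PV_{i+1}$ formula $\phi(x,y)$ there are a $\PV_{i+1}$ function $f$ and a polynomial
$p$ such that $T^{i+4}_2$ proves: for every length $n$ there is a string $w$ with
$|w|\le p(n)$ and
\[
\forall x,y\in\bi^n\;\bigl(\phi(x,y)\rightarrow\phi(x,f(w,x))\bigr).
\]
In particular, if $\PV$ proves $\UIND$ then $T^4_2$ proves $\NP\subseteq\Ppoly$.
\end{theo}

\Proof
We argue in $T^{i+4}_2$. Fix $n\ge1$. We may assume that some $x\in\bi^n$ has a
solution. The proof has three steps.

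\medskip
\noindent{\em Step 1: making solutions unique.}
This is the isolation lemma of \cite{MVV}, applied to all instances at once as in
\cite{RA}. A vector $u\in[0,2n)^n$ gives each $y\in\bi^n$ the cost
$u\cdot y=\sum_lu_ly_l$. Call $u$ {\em bad} for $x$ if $x$ has two different solutions
of minimum cost. We claim that there is a list of $n+1$ vectors which are not all bad
for any one $x$.

Suppose $u$ is bad for $x$, and let $l$ be a position at which two solutions of minimum
cost differ. Then $u_l=\mu_0-\mu_1$, where $\mu_b$ is the minimum of
$\sum_{l'\neq l}u_{l'}y_{l'}$ over the solutions $y$ with $y_l=b$. So a $\PV_{i+2}$
function recovers $u$ from $x$, $l$ and the other $n-1$ coordinates of $u$. A list of
$n+1$ vectors that are all bad for some one $x$ can therefore be recovered from one of
\[
2^n\bigl(n(2n)^{n-1}\bigr)^{n+1}=\tfrac12(2n)^{n(n+1)}
\]
descriptions. There are $(2n)^{n(n+1)}$ lists, so the claim follows from the weak
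pigeonhole principle. Fix such a list $\bar u$.

A {\em question} is a tuple $e=(x,u,s,l)$ with $s<2n^2$ and $l<n$. Its solutions are the
solutions $y$ to $x$ with $u\cdot y=s$, and we put $\beta(e,y)=y_l$. An {\em example} is
a pair $(e,y)$ in which $y$ is the unique solution to $e$. Examples exist, they are coded
by strings of some length $n'$ polynomial in $n$, and being an example is a $\PV_{i+2}$
property. A function $h$ from questions to bits {\em errs} on the example $(e,y)$ if
$h(e)\neq\beta(e,y)$.

\medskip
\noindent{\em Step 2: a short list of predictors.}
Apply lemma \ref{predict} to questions, to obtain a standard number $k$. Let $r=4k$ and
take the terms $g_1,\ldots,g_r$. A {\em predictor} is specified by a position $j\le r$ and
an example $(e_l,y_l)$ for each position $l\neq j$. It is the function
\[
e\mapsto g_j(e_1,\ldots,e_{j-1},e,e_{j+1},\ldots,e_r,y_1,\ldots,y_{j-1}).
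\]
Let $c$ be given by theorem \ref{tournament}. Put $t=4(n'+c')$, where the standard number
$c'$ is large enough that, for every $n'$,
\begin{equation}\label{choice}
N:=c\,r\,n't^r<(3/2)^{t/4}.
\end{equation}
A {\em sample} is a sequence of $t$ examples. We claim that there is a list $H$ of at most
$N$ predictors such that, for every sample, some member of $H$ errs on at most $t/4$ of its
entries.

For samples $X_1,\ldots,X_r$, let $P_j(X_1,\ldots,X_r)$ say that we can choose one entry from
each $X_l$ with $l\neq j$ so that the resulting predictor errs on at most $t/4$ entries of
$X_j$. There are $t^r$ ways of choosing one entry from each of the $r$ samples, and for each
of them $g_1,\ldots,g_r$ make at most $k$ mistakes between them. So some $g_j$ is wrong for at
most $kt^r/r=t^r/4$ choices, and averaging over the positions other than $j$ shows that $P_j$
holds. This counting is available in our theory, since $t^r$ is a small number.

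Read each number below $2^{tn'}$ as a sample, replacing any entry that is not an example with
one fixed example. Then $P_1,\ldots,P_r$ are $\PV_{i+2}$ predicates to which theorem
\ref{tournament} applies. Having doubled $c$ in advance if necessary, we get a list $D$ of at
most $ctn'$ tuples of $r-1$ samples. Each tuple gives $rt^{r-1}$ predictors, by choosing a
position $j$ and one entry from each sample. These predictors form the required list $H$.

\medskip
\noindent{\em Step 3: removing the errors.}
We use the weighted majority algorithm of Littlestone and Warmuth \cite{LW}. Given a sequence
$\sigma$ of examples, give each $h\in H$ the weight $2^{-d}$, where $d$ is the number of entries
of $\sigma$ on which $h$ errs. Let $h_\sigma$ be the weighted majority vote of $H$, with ties
resolved as $0$. We claim that for some $\sigma$ of length less than $t$, the function
$h_\sigma$ errs on no example.

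Otherwise, by $\Sb_{i+2}$-$\LIND$, there is a sample in which every entry is an error of the vote
determined by the entries before it. At each entry the predictors that err carry at least half of
the weight, so the total weight is multiplied by at most $3/4$. At the end it is at most
$N(3/4)^t$. But by step 2 some predictor still has weight at least $2^{-t/4}$. Hence
$(128/81)^{t/4}\le N$, which contradicts (\ref{choice}).

\medskip
Let $w$ consist of $\bar u$, $H$ and this $\sigma$. Its length is polynomial in $n$. For each $u$
in $\bar u$ and each $s<2n^2$, the function $f(w,x)$ forms the string whose bit $l$ is
$h_\sigma(x,u,s,l)$, and it outputs the first of these strings that is a solution to $x$, if any.
Suppose $x$ has a solution. Then for some $u$ in $\bar u$ it has a unique solution $y$ of minimum
cost $s$. Each pair $((x,u,s,l),y)$ is an example, so $y$ is among the strings formed.
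\QED

\begin{cor}\label{collapse}
If $\PV_{i+1}$ proves $\UIND$, then $T^{i+4}_2=S_2$. In particular, unless $T^4_2=S_2$, the theory
$\PV$ proves none of $\BB(\Sb_0)$, unique replacement, $\Db_1$ comprehension and $\Db_1$-$\LIND$.
\end{cor}

\Proof
Take a model of $T^{i+4}_2$, a bounded formula, and a bound on its free variables. Using theorem
\ref{main} we can eliminate the quantifiers one at a time from the inside, at the cost of one
parameter $w$ for each. So below the given bound the formula is equivalent to an open $\PV_{i+1}$
formula with parameters, and for these we have induction.
\QED

\begin{cor}
The following are equivalent.
\begin{enumerate}
\item $S_2$ is finitely axiomatizable.
\item $S^i_2\vdash\BB(\Sb_{i+1})$ for some $i\ge1$.
\item $T^i_2\vdash\BB(\Sb_{i+1})$ for some $i\ge0$.
\item $\PV_{i+1}\vdash\UIND$ for some $i\ge0$.
\end{enumerate}
\end{cor}

\Proof
If $S_2$ is finitely axiomatizable then it equals some $S^i_2$, which therefore proves every
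replacement axiom. So 1 implies 2. Clearly 2 implies 3 and 3 implies 4. Finally 4 implies 1 by
corollary \ref{collapse}, since $T^{i+4}_2$ is finitely axiomatizable \cite{krajicek}.
\QED

If $\PV$ proves $\BB(\Sb_0)$ itself, there is a shorter argument with a slightly better conclusion.
Given $k+1$ formulas with satisfying assignments, the interactive algorithm of \cite{CT} satisfies
one of the formulas using only the assignments to the others. This defines polynomial time sets
$P_1,\ldots,P_{k+1}$ to which theorem \ref{tournament} applies directly, and so
$\NP\subseteq\Ppoly$ is provable already in $\APC$.

We can also run the proof of theorem \ref{main} in the standard model. It then shows that the true
universal theory of polynomial time does not prove $\UIND$ unless $\NP\subseteq\Ppoly$.

\section{Replacement in relativized PV and length induction}

An oracle will be a function $A$ on strings whose answers are no longer than its queries. Let $T^A$
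be the set of true universal sentences in the language with a symbol for each polynomial time
algorithm with oracle $A$. This is an admissible theory containing relativized $\PV$.

\begin{theo}\label{oracle}
There is an oracle $A$ such that $T^A$ proves replacement for all open formulas, but does not prove
$\Sb_1(A)$-$\LIND$. Moreover $\PP^A\neq\NP^A$.
\end{theo}

The last claim follows from the one before. If $\PP^A=\NP^A$, then every bounded existential
quantifier has a polynomial time witnessing function. The correctness of this function is in $T^A$,
and $\LIND$ reduces to open induction.

To get replacement we build an interactive algorithm into the oracle. Consider lists
$x=(C_1,\ldots,C_m)$ of oracle circuits. We code them so that the length of the code bounds $m$, the
total number of inputs, and the number and length of the queries. A {\em strategy at length $\ell$}
consists of three maps
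\[
x\mapsto i_1,\qquad(x,w_1)\mapsto i_2,\qquad(x,w_1,w_2)\mapsto(y_1,\ldots,y_m),
\]
defined on arguments of length at most $\ell/10$, with the property that if
$C_{i_1}(w_1)=C_{i_2}(w_2)=1$ then $C_i(y_i)=1$ for all $i$. We store a strategy in the oracle using
queries padded to length $\ell$. The circuits it deals with make only shorter queries, so we can
define the oracle by recursion on length. There is always a {\em trivial} strategy: name an
unsatisfiable circuit if there is one, and otherwise output satisfying assignments to all of them.

\begin{lemma}\label{strategy}
If $A$ stores a strategy at every length $2^{2^j}$ with $j\ge3$, then $T^A$ proves replacement for
open formulas.
\end{lemma}

\Proof
For open $\phi$, a polynomial time function produces circuits $C_i$, for $i<|a|$, such that $C_i$
accepts exactly the $y<a$ with $\phi(i,y)$. Some length $2^{2^j}$ is large enough for this list and
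only polynomial in its size. The correctness of the circuits and of the strategy at this length are
true universal sentences. In a model of $T^A$ in which each $C_i$ is satisfiable, choose $w_1$
satisfying $C_{i_1}$ and then $w_2$ satisfying $C_{i_2}$. The third map gives the required sequence.
\QED

We need strategies that give away much less than the trivial one. We will hide a vector space behind
random labels, in such a way that an algorithm which knows the labels of a subspace cannot find any
others. The strategy estimates, for each circuit, the dimension of the subspace one needs to know in
order to satisfy it, and asks first about the circuit with the largest estimate. If the answer does
not let it satisfy all the circuits, a second question raises the dimension. By symmetry, one extra
dimension will be enough to satisfy every circuit on the list.

The random labels are as in the generic group model \cite{shoup}. The use of symmetry is modelled on
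the permutation models that separate countable choice from dependent choice \cite{jech}, and lemma
\ref{support} below is in the spirit of presampling \cite{unruh}.

\medskip
The oracle is built in blocks $t=2,3,\ldots$. For block $t$ we choose a large number $n\ge t$ of the
form $2^{2^j}$, greater than all lengths used so far, and put
\[
\ell_s=n^{2^{s+1}}\quad(0\le s\le t),\qquad Q=\ell_t.
\]
We store trivial strategies at all the lengths up to $\ell_0$ that still need one. The block has stages
$0,\ldots,t$. Stage $0$ uses queries of length $\ell_0+1$, and stage $s\ge1$ is a strategy at length
$\ell_s$. Queries that we do not mention have the empty answer.

Let $q_t=Q$ and $q_{s-1}=q_s^{20t^3}$, and let $F_t\subseteq\cdots\subseteq F_0$ be fields with
$|F_s|=q_s$. Let $\Omega=F_0^t$. Let $\cL_s$ be the set of subspaces of $\Omega$ that are spanned by
vectors from $F_s^t$. It is closed under intersection, it is contained in $\cL_{s-1}$, and
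$|\cL_s|\le q_s^{t^2}$. For fixed $t$ the number $q_0$ is polynomial in $n$, so we can take $n$ large
enough that
\[
\nu:=|\Omega|^2\,2^{-n}\le q_0^{-t^2-3}.
\]

The block depends on a uniformly random {\em labelling} $\lambda:\Omega\rightarrow\bi^n$. Write
$\lambda_V$ for its restriction to $V$. If $\lambda$ is not injective, all answers at all stages of the
block are empty. Given any injective $\lambda_V$, this has conditional probability at most $\nu$. In the
end we will fix an injective $\lambda$.

Put $\epsilon_s=q_s^{-t^2-2}$. We maintain two properties, invariance and locality.
\begin{itemize}
\item[(I$_s$)] For $g\in\mathrm{GL}_t(F_s)$, stages $0,\ldots,s$ are the same for $\lambda\circ g$ as for
$\lambda$.
\item[(L$_s$)] For every $V\in\cL_s$, every value of $\lambda_V$ and every query to stages $0,\ldots,s$,
some answer has conditional probability at least $1-\epsilon_s$.
\end{itemize}
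Consider a computation on a fixed input which makes at most $Q$ queries, none of them beyond stage $s$.
By following the likely answers, we see from (L$_s$) that, given $\lambda_V$, it has one output with
conditional probability at least $1-Q\epsilon_s$.

Stage $0$ tests for independence. Its queries are sequences of $j\le n$ strings of $n$ bits, padded with
$10\ldots0$ to length $n^2+1$. The answer is $1$ if they are the labels of $j$ linearly independent
vectors, and is empty otherwise. Clearly (I$_0$) holds. For (L$_0$), fix an injective $\lambda_V$. If
every string in the query labels a vector of $V$, the answer is determined provided that $\lambda$ is
injective. If some string does not, then it is a label with probability at most $\nu$. In both cases the
error is at most $\nu\le\epsilon_0$.

For the later stages we need a way of choosing a subspace that always avoids a rare bad event, and yet is
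almost always determined by the labels that an algorithm already knows.

\begin{lemma}\label{support}
Let $\cK$ be a family of subspaces which contains $\Omega$ and is closed under intersection. Suppose that
$0<\rho<1$ and $|\cK|\eta<\rho^t$. For each $U\in\cK$ let $B_U$ be an event with
$\Pr[B_U\mid\lambda_U]\le\eta$ for every value of $\lambda_U$. Then we can give each $U\in\cK$ a score,
depending only on $\lambda_U$, so that:
\begin{enumerate}
\item[(a)] $B_U$ is false for every $U$ of maximum score;
\item[(b)] for every $V\in\cK$ and every value of $\lambda_V$, with conditional probability at least
$1-|\cK|\rho$, every $U$ of maximum score is contained in $V$.
\end{enumerate}
\end{lemma}

\Proof
For a real function $f$ of $\lambda$, write $f_U=\Ex[f\mid\lambda_U]$ and
\[
\Lambda f=\rho^{-t}\sum_{U\in\cK}1_{B_U}f_U.
\]
If $f\ge0$ then $\Ex[1_{B_U}f_U]\le\eta\,\Ex f$, so $\Ex\Lambda f\le\rho^{-t}|\cK|\eta\,\Ex f$. The constant
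here is less than $1$ and the probability space is finite. So the series $f=\sum_{j\ge0}\Lambda^j1$ converges
to a function with $f=1+\Lambda f\ge1$. The score of $U$ is $\rho^{\dim U}f_U$.

If $B_U$ holds then $f>\rho^{-t}f_U$. Since $f_\Omega=f$, the score of $\Omega$ is then greater than that of
$U$. This proves (a).

Suppose $U\not\subseteq V$ has maximum score. Comparing it with the smaller space $U\cap V$ gives
$f_U\ge f_{U\cap V}/\rho$. The labels are independent, so $\Ex[f_U\mid\lambda_V]=f_{U\cap V}$. By Markov's
inequality this happens with conditional probability at most $\rho$ for each $U$, which proves (b).
\QED

Among the spaces of maximum score, call the one whose set of labels comes first, in a fixed ordering of sets
of strings, the {\em support} for $\cK$ and the events $B_U$. This is well defined when $\lambda$ is injective.

Now let $s\ge1$ and assume (I$_{s-1}$) and (L$_{s-1}$). Put
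\[
q=q_{s-1},\quad\gamma=Q\epsilon_{s-1},\quad\delta=q^{-1/2},\quad
\eta=q_s^{t^2+2}\delta,\quad\rho=q_s^{-2t^2-3}.
\]
Then $\gamma\le q^{-t^2-1}$. Also $|\cL_s|\eta\le q_s^{2t^2+2-10t^3}<\rho^t$, as lemma \ref{support} requires.

Fix a list $x$ of length at most $\ell_s/10$. Let $C$ be a circuit on it and let $V\in\cL_{s-1}$. Given
$\lambda_V$, the value of $C$ on any string $w$ has a likely outcome, with probability at least $1-\gamma$.
(Strings of the wrong length are rejected.) Say that $V$ {\em accepts} $w$ for $C$ if this outcome is $1$.
Write $V\Vdash C$ if $V$ accepts some $w$ for $C$, and let $w_V(C)$ be the least such $w$. All of this depends
only on $\lambda_V$.

Let $U\in\cL_s$, and let $V,V'\in\cL_{s-1}$ contain $U$ and have the same dimension. Some element of
$\mathrm{GL}_t(F_{s-1})$ fixes $U$ pointwise and maps $V$ to $V'$. So by (I$_{s-1}$), the probability
$\Pr[V\Vdash C\mid\lambda_U]$ depends on $V$ only through its dimension. Let $h_U(C)$ be the least dimension at
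which it is at least $\delta$, or $t+1$ if there is none. This is our estimate, and it depends only on
$\lambda_U$.

Let $B_U$ be the event that, for some $C$ on the list and some $W\in\cL_s$ containing $U$,
\[
\bigl(\dim W<h_U(C)\ \text{and}\ W\Vdash C\bigr)\quad\text{or}\quad
\bigl(\dim W>h_U(C)\ \text{and}\ W\nVdash C\bigr).
\]

\begin{lemma}\label{estimate}
$\Pr[B_U\mid\lambda_U]\le\eta$ for every $U\in\cL_s$ and every value of $\lambda_U$.
\end{lemma}

\Proof
Condition on $\lambda_U$, fix $C$ and $W$, and let $h=h_U(C)$. It is enough to bound the probability for this
pair by $3\delta$, since $3Q|\cL_s|\delta\le\eta$. If $\dim W<h$, then $W\Vdash C$ has probability less than
$\delta$ by the definition of $h$. So suppose $\dim W>h$. Let $\cV$ be the set of $V\in\cL_{s-1}$ of dimension
$h$ with $U\subseteq V\subseteq W$.

We first show that, except with probability $\delta$, some $V\in\cV$ has $V\Vdash C$. If $h=\dim U$ this is
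certain, as $\lambda_U$ decides whether $U\Vdash C$. Otherwise we use Finner's inequality \cite{finner}: if
events $E_1,\ldots,E_N$ are each determined by a subset of some independent random variables, and each variable
lies in at most $d$ of the subsets, where $d\ge1$, then
\[
\Pr\Bigl[\bigcap_jE_j\Bigr]\le\prod_j\Pr[E_j]^{1/d}.
\]
Our variables are the labels of the vectors in $W\setminus U$. By symmetry, each vector of $W\setminus U$ with
coordinates in $F_{s-1}$ lies in the same fraction of the members of $\cV$, namely
\[
\frac{q^h-q^{\dim U}}{q^{\dim W}-q^{\dim U}}\le\frac1q.
\]
The same bound holds for any $v\in W\setminus U$. For if some members of $\cV$ contain $v$, then their
intersection belongs to $\cL_{s-1}$ and is larger than $U$, so it contains a vector outside $U$ with coordinates
in $F_{s-1}$. Thus we may take $d=|\cV|/q$. Each event $V\nVdash C$ has probability at most $1-\delta$, so they
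all hold with probability at most $(1-\delta)^q\le e^{-\sqrt q}\le\delta$.

Next fix $V\in\cV$ and a value of $\lambda_V$ for which $V\Vdash C$. The circuit rejects $w_V(C)$ with conditional
probability at most $\gamma$. So by Markov's inequality, $W$ fails to accept $w_V(C)$ with probability at most
$2\gamma$. Altogether $W\nVdash C$ has probability at most
$\delta+2\gamma|\cL_{s-1}|\le\delta+2/q\le3\delta$.
\QED

We need one more family of events. For an index $i$ and a string $w$, let $B_U^{i,w}$ be the event that
\begin{itemize}
\item $C_i(w)=1$ but $U$ does not accept $w$ for $C_i$, or
\item for some $C$ on the list, $U\Vdash C$ but $C(w_U(C))=0$.
\end{itemize}
Given $\lambda_U$, its probability is at most $(Q+1)\gamma\le\eta$.

For injective $\lambda$, stage $s$ is defined as follows.
\begin{enumerate}
\item Given $x$, let $U_0$ be the support for $\cL_s$ and the events $B_U$. Let $i_1$ be the least $i$ that
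maximizes $h_{U_0}(C_i)$.
\item Given also $w_1$, let $U_1$ be the support for $\{U\in\cL_s:U\supseteq U_0\}$ and the events
$B_U^{i_1,w_1}$. Let $i_2$ be the least $i$ with $U_1\nVdash C_i$, or $1$ if there is none.
\item Given also $w_2$, let $U_2$ be the support for $\{U\in\cL_s:U\supseteq U_1\}$ and the events
$B_U^{i_2,w_2}$. If $U_1\Vdash C_i$ for all $i$, output the strings $w_{U_1}(C_i)$. Otherwise output the strings
$w_{U_2}(C_i)$, taking any undefined ones to be empty.
\end{enumerate}

\begin{lemma}
For every injective $\lambda$, stage $s$ is a strategy. Furthermore {\rm(I$_s$)} and {\rm(L$_s$)} hold.
\end{lemma}

\Proof
Suppose $C_{i_1}(w_1)=C_{i_2}(w_2)=1$. By lemma \ref{support}(a) the events $B_{U_0}$, $B_{U_1}^{i_1,w_1}$ and
$B_{U_2}^{i_2,w_2}$ are all false. If $U_1\Vdash C_i$ for all $i$, the output is correct because the second event
is false. Otherwise $U_1\nVdash C_{i_2}$. But $U_2$ accepts $w_2$ for $C_{i_2}$, so $U_2$ is strictly larger than
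$U_1$. Also $U_1$ accepts $w_1$ for $C_{i_1}$. Since $B_{U_0}$ is false, it follows that for every $i$
\[
h_{U_0}(C_i)\le h_{U_0}(C_{i_1})\le\dim U_1<\dim U_2,
\]
and then that $U_2\Vdash C_i$. The output is correct because the third event is false.

For (I$_s$), let $g\in\mathrm{GL}_t(F_s)$. It permutes $\cL_s$ and $\cL_{s-1}$, and the map
$\lambda\mapsto\lambda\circ g$ preserves both the distribution and the earlier stages. So a space $U$ has, under
$\lambda\circ g$, the same accepted strings, estimates, bad events and set of labels as $gU$ has under $\lambda$.
The scores are given by an explicit formula in the events, so they correspond in the same way. Hence the three
supports under $\lambda\circ g$ are $g^{-1}U_0$, $g^{-1}U_1$ and $g^{-1}U_2$, and the answers are unchanged.

For (L$_s$) we need only consider a query to stage $s$, a space $V\in\cL_s$ and an injective $\lambda_V$. Run the
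procedure with one change: in choosing each support, consider only the scores of subspaces of $V$. This modified
run depends only on $\lambda_V$. In particular it fixes the families and the events for at most three applications
of lemma \ref{support}. By part (b), except with probability $3|\cL_s|\rho$, in each of these applications all
spaces of maximum score lie inside $V$. If so, and if $\lambda$ is injective, the real run agrees with the modified
one. The error is at most
\[
3|\cL_s|\rho+\nu\le4q_s^{-t^2-3}\le\epsilon_s,
\]
as required.
\QED

\noindent{\bf Proof of theorem \ref{oracle}}\quad
Let $\chi(n,j,w)$ be the open formula saying that $j\le n$, that $w$ is a sequence of $j$ strings of $n$ bits, and
that the oracle answers $1$ to $w$ padded to length $n^2+1$. Let $f_1,f_2,\ldots$ enumerate the polynomial time
oracle algorithms with two arguments.

It remains to choose $\lambda$ in block $t$. Let $e_1,\ldots,e_t$ be the standard basis of $\Omega$, and let $c_j$ be
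the sequence $\lambda(e_1)\ldots\lambda(e_j)$. We want $\lambda$ to be injective and to satisfy
\begin{equation}\label{hard}
\neg\chi\bigl(n,j+1,f_l(1^n,c_j)\bigr)\qquad\text{for all }j<t\text{ and }l\le t,
\end{equation}
where $f_l$ is cut off after $Q$ steps. Fix $j$ and $l$, and condition on $\lambda_V$, where $V\in\cL_t$ is spanned by
$e_1,\ldots,e_j$. By (L$_t$) the output is one fixed string, except with probability $Q\epsilon_t$. For this string to
violate (\ref{hard}), one of its $j+1$ entries must label a vector outside $V$, which has probability at most
$t|\Omega|2^{-n}\le\nu$. Since $t^2(Q\epsilon_t+\nu)+\nu<1$, a suitable $\lambda$ exists. Fix it and go on to the next
block, which affects only queries longer than $Q$.

This defines $A$, and $T^A$ proves replacement by lemma \ref{strategy}. Now take new constants $a,c_0,c_1,\ldots$ and
add to $T^A$ the sentences
\[
\chi(|a|,j,c_j),\qquad
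c_j\text{ is an initial segment of }c_{j+1},\qquad
\neg\chi(|a|,j+1,f_l(a,c_j))
\]
for all standard $j$ and $l$. Any finite number of these hold in a block with $t$ large, taking $a=1^n$, because for
large $t$ the algorithms involved halt within $Q=n^{2^{t+1}}$ steps. The theory is thus consistent. It is universal,
so it has a model $M$ in which every element has the form $f_l(a,c_j)$.

In $M$ the $\Sb_1(A)$ formula $\exists w\,\chi(|a|,j,w)$ holds for every standard $j$, and in particular $|a|$ is
nonstandard. Suppose it held for a nonstandard number, with witness $f_l(a,c_j)$. It is a true universal sentence that
initial segments of accepted sequences are accepted. So the first $j+1$ entries of the witness would satisfy
$\chi(|a|,j+1,\cdot)$. They are computed from $a$ and $c_j$ by some $f_{l'}$, contradicting the added sentences. Hence
the formula defines the standard numbers, and $\LIND$ fails in $M$.
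\QED

Witnessing arguments of the kind used in \cite{KPT,CT,JT} and in this paper still apply when an oracle and true
universal axioms are added to $\PV$. By theorem \ref{oracle}, no argument with this property can show that provable
replacement implies $\PV=S^1_2$ or $\PP=\NP$. We do not know whether $\PV\vdash\BB(\Sb_0)$ implies that $S_2$ collapses
to $T^1_2$, or to $S^1_2$.

\begin{thebibliography}{99}

\bibitem{buss}
S.~Buss. {\em Bounded Arithmetic}. Bibliopolis, 1986.

\bibitem{buss95}
S.~Buss. Relating the bounded arithmetic and polynomial time hierarchies.
{\em Annals of Pure and Applied Logic}, 75:67--77, 1995.

\bibitem{open}
P.~Clote and J.~Kraj\'{\i}\v{c}ek. Open problems. In {\em Arithmetic, Proof Theory, and
Computational Complexity}. Oxford University Press, 1993.

\bibitem{CK}
S.~Cook and J.~Kraj\'{\i}\v{c}ek. Consequences of the provability of $\NP\subseteq\Ppoly$.
{\em Journal of Symbolic Logic}, 72(4):1353--1371, 2007.

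\bibitem{CN}
S.~Cook and P.~Nguyen. {\em Logical Foundations of Proof Complexity}.
Cambridge University Press, 2010.

\bibitem{CT}
S.~Cook and N.~Thapen. The strength of replacement in weak arithmetic.
{\em ACM Transactions on Computational Logic}, 7(4):749--764, 2006. arXiv:cs/0409015.

\bibitem{FGMS}
J.~Fearnley, S.~Gordon, R.~Mehta and R.~Savani. Unique end of potential line.
{\em Journal of Computer and System Sciences}, 114:1--35, 2020. arXiv:1811.03841.

\bibitem{finner}
H.~Finner. A generalization of H\"older's inequality and some probability inequalities.
{\em Annals of Probability}, 20(4):1893--1901, 1992.

\bibitem{jech}
T.~Jech. {\em The Axiom of Choice}. North-Holland, 1973.

\bibitem{jerabek}
E.~Je\v{r}\'abek. Approximate counting by hashing in bounded arithmetic.
{\em Journal of Symbolic Logic}, 74(3):829--860, 2009.

\bibitem{JT}
O.~Je\v{z}il and D.~Tsintsilidas. Parallelism and adaptivity in Student-Teacher witnessing.
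arXiv:2602.19934, 2026.

\bibitem{JP}
J.~Johannsen and C.~Pollett. On the $\Db_1$-bit-comprehension rule.
In {\em Logic Colloquium '98}, Lecture Notes in Logic 13, 2000.

\bibitem{krajicek}
J.~Kraj\'{\i}\v{c}ek. {\em Bounded Arithmetic, Propositional Logic, and Complexity Theory}.
Cambridge University Press, 1995.

\bibitem{KPT}
J.~Kraj\'{\i}\v{c}ek, P.~Pudl\'ak and G.~Takeuti. Bounded arithmetic and the polynomial hierarchy.
{\em Annals of Pure and Applied Logic}, 52:143--153, 1991.

\bibitem{littlestone}
N.~Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm.
{\em Machine Learning}, 2:285--318, 1988.

\bibitem{LW}
N.~Littlestone and M.~Warmuth. The weighted majority algorithm.
{\em Information and Computation}, 108(2):212--261, 1994.

\bibitem{MPW}
A.~Maciel, T.~Pitassi and A.~Woods. A new proof of the weak pigeonhole principle.
{\em Journal of Computer and System Sciences}, 64(4):843--872, 2002.

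\bibitem{MVV}
K.~Mulmuley, U.~Vazirani and V.~Vazirani. Matching is as easy as matrix inversion.
{\em Combinatorica}, 7(1):105--113, 1987.

\bibitem{NC}
P.~Nguyen and S.~Cook. Theories for $\TC$ and other small complexity classes.
{\em Logical Methods in Computer Science}, 2(1), 2006.

\bibitem{RA}
K.~Reinhardt and E.~Allender. Making nondeterminism unambiguous.
{\em SIAM Journal on Computing}, 29(4):1118--1131, 2000.

\bibitem{shoup}
V.~Shoup. Lower bounds for discrete logarithms and related problems.
In {\em EUROCRYPT '97}, pages 256--266, 1997.

\bibitem{smolensky}
R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity.
In {\em Proceedings of the 19th STOC}, pages 77--82, 1987.

\bibitem{unruh}
D.~Unruh. Random oracles and auxiliary input. In {\em CRYPTO 2007}, pages 205--223, 2007.

\bibitem{zambella}
D.~Zambella. Notes on polynomially bounded arithmetic.
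{\em Journal of Symbolic Logic}, 61(3):942--966, 1996.

\end{thebibliography}

\end{document}
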